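\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[hmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Grass}{Gr}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\dist}{dist}

\title[Extendability of valuations on polytopes]{A criterion for the extendability by continuity of valuations on polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
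We show that a translation-invariant valuation on polytopes extends continuously to convex bodies if and only if it is uniformly continuous under rotations and has a limit at the Euclidean ball. The second condition can be replaced by an estimate on flat simplices which is explicit in McMullen's initial data. This answers in general a question that Wannerer had settled for angular valuations. The main tool is an inequality valid for all valuations on polytopes: on average over rigid motions, the modulus of continuity at an arbitrary convex body is dominated by the one at balls.
\end{abstract}

\maketitle

\section{Introduction}

A valuation on the convex polytopes in $\RR^n$ is a complex-valued function $\mu$ with
$$\mu(P\cup Q)+\mu(P\cap Q)=\mu(P)+\mu(Q)$$
for all polytopes $P,Q$ with convex union. Valuations on convex bodies are defined in the same way. On polytopes, valuations are easy to write down. McMullen \cite{McMullen:Weakly} proved that those which are translation-invariant and weakly continuous (continuous when the facet hyperplanes are translated) are the sums of a constant, a multiple of volume, and functions
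\begin{equation}\label{eq:mcmullen}
\mu(P)=\sum_{\dim F=k}\lambda(N_FP)\vol_k(F),\qquad 1\le k\le n-1 .
\end{equation}
Here $N_FP$ is the normal cone of $P$ at the face $F$, and the \emph{initial datum} $\lambda$ is any valuation on polyhedral cones of dimension at most $n-k$ that vanishes in dimension less than $n-k$. The structure theory of valuations, on the other hand, is mostly about continuous valuations on all convex bodies. The following problem, formulated in \cite[Problem 1.1]{Wannerer}, asks how the two classes are related.

\begin{problem}\label{problem}
Find simple conditions that are necessary and sufficient for a translation-invariant, weakly continuous valuation on polytopes to extend continuously to convex bodies.
\end{problem}

Earlier work concerns data $\lambda$ that have a continuous density on a flag manifold. Alesker \cite{Alesker:Extendability} showed that even a smooth density need not give an extendable valuation, and he described the admissible smooth densities for $n=3$, $k=1$. Hinderer, Hug, and Weil \cite{HHW} gave a sufficient condition in all dimensions, as well as counterexamples based on approximations of a paraboloid due to Hug and Schneider \cite{HugSchneider}. Wannerer \cite{Wannerer} solved Problem~\ref{problem} for the \emph{angular} valuations
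\begin{equation}\label{eq:angular}
\mu_f(P)=\sum_{\dim F=k} f(\overline F)\,\gamma(F,P)\vol_k(F),\qquad f\colon\Grass_k(\RR^n)\to\CC,
\end{equation}
where $\overline F$ is the linear subspace parallel to $F$ and $\gamma(F,P)$ is the external angle. Call $f$ \emph{quadratic} if it is given by a quadratic form on $\bigwedge^k\RR^n$, evaluated at unit simple $k$-vectors. Wannerer's theorem says that, for $1\le k\le n-2$, the valuation $\mu_f$ extends continuously if and only if $f$ is quadratic. More recently, Knoerr \cite{Knoerr} proved that measurable, rigid motion invariant valuations on polytopes are linear combinations of intrinsic volumes, so these always extend.

We give a criterion that applies to all initial data. It does not require weak continuity, and a version of it holds without translation invariance.

\subsection{Statement of the theorems}

Throughout, $n\ge2$, $B$ is the Euclidean unit ball, and $L$ is a fixed convex body of class $C^2_+$. The reader may take $L=B$. We say that $\mu$ \emph{has a limit} at a convex body $K$ if $\mu(P)$ converges in $\CC$ as the polytope $P$ tends to $K$ in the Hausdorff metric $d$.

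Let $u\in S^{n-1}$ and $0<r<1/2$. An $n$-simplex $S$ is \emph{$r$-flat} in direction $u$ if its diameter is at most $r$ and each of its outer unit facet normals is within distance $r$ of $u$ or of $-u$. We speak of upper and lower facets accordingly, and we write $S^u$ for $S$ with the lower facets removed. The number $\mu(S^u)$ is defined by inclusion--exclusion.

\begin{theorem}\label{thm:main}
Let $\mu$ be a translation-invariant valuation on polytopes in $\RR^n$, and consider the following conditions.
\begin{enumerate}
\item[(R)] As $g\to1$ in $SO(n)$, we have $\mu(gP)\to\mu(P)$ uniformly for polytopes $P$ in any bounded set.
\item[(L)] $\mu$ has a limit at $L$.
\item[(S)] For every polynomial $\phi$ in the matrix entries of $g$,
$$\int_{SO(n)}\phi(g)\,\mu(gS^u)\,dg=O(r^{n+1})\qquad\text{as }r\to0,$$
uniformly over all $r$-flat simplices.
\end{enumerate}
Then $\mu$ extends continuously to convex bodies if and only if {\rm(R)} and {\rm(L)} hold, and also if and only if {\rm(R)} and {\rm(S)} hold.
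\end{theorem}

Condition (S) is explicit in the initial data. Let $F_0,\dots,F_n$ be the facets of $S$, let $v_i$ be the unit normal of $F_i$ near $u$, let $\Lambda$ index the lower facets, and put $F_I=\bigcap_{i\in I}F_i$. Then the valuation \eqref{eq:mcmullen} satisfies
\begin{equation}\label{eq:explicit}
\mu(S^u)=\sum_{|I|=n-k}(-1)^{|I\cap\Lambda|}\,\lambda(\pos\{v_i:i\in I\})\,\vol_k(F_I).
\end{equation}
Condition (R) is automatic when $\lambda$ has a continuous density $h$, since $|\mu(gP)-\mu(P)|$ is then at most a constant times $\|h\circ g-h\|_\infty V_k(P)$, where $V_k$ is the intrinsic volume. For general $\lambda$ it remains a condition on all polytopes, and we do not reduce it further.

\begin{remark}
Neither half of the criterion can be dropped. Let $1\le k\le n-2$. If $f$ is continuous and not quadratic, then $\mu_f$ satisfies (R) and does not extend. If $f$ is the indicator function of a single subspace $E$, then $\mu_f$ is discontinuous, but the integrals in (S) vanish. Moreover, $0\le\mu_f(P)\le c\,S_k(P,E^\perp\cap S^{n-1})$, where $S_k$ is the $k$th area measure. By the weak continuity of $S_k$, this valuation has limit $0$ at every $K$ with $S_k(K,E^\perp\cap S^{n-1})=0$. That includes $K=L$, and for any given $K$ it holds for almost every $E$. So without (R), no countable family of test bodies would suffice.
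\end{remark}

The sufficiency of (L) comes from an estimate for the oscillation
$$\omega_\mu(K,t)=\sup\{|\mu(P)-\mu(Q)| : P,Q\text{ polytopes},\ d(P,K)<t,\ d(Q,K)<t\}.$$
It assumes no invariance, continuity, or measurability of $\mu$.

\begin{theorem}\label{thm:inequality}
For every $R\ge1$ there is a constant $C=C(n,L,R)$ such that
$$\int_{SO(n)}\int_B\omega_\mu(gK+x,t)\,dx\,dg\le C\int_{CB}\omega_\mu(L+y,Ct)\,dy$$
for every valuation $\mu$ on polytopes, every convex body $K\subset RB$, and $0<t<1/C$. In particular, if $\mu$ is translation-invariant, then (with a larger $C$)
\begin{equation}\label{eq:invariant}
\int_{SO(n)}\omega_\mu(gK,t)\,dg\le C\,\omega_\mu(L,Ct).
\end{equation}
\end{theorem}

Thus a translation-invariant valuation with a limit at the ball has a limit at almost every rotation of each convex body. We also obtain the following.

\begin{corollary}\label{cor:general}
An arbitrary valuation $\mu$ on polytopes extends continuously to convex bodies if and only if it has a limit at every translate of $L$ and $\mu(\sigma P)\to\mu(P)$, uniformly for $P$ in any bounded set, as the rigid motion $\sigma$ tends to the identity.
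\end{corollary}

Behind (S) is the following result, which does not need (R).

\begin{theorem}\label{thm:simplex}
Let $\mu$ be a translation-invariant valuation on polytopes and $0<\alpha\le1$.
\begin{enumerate}
\item[(a)] If $\mu(S^u)=O(r^{n-1+2\alpha})$ as $r\to0$, uniformly over $r$-flat simplices, then $\mu$ has an extension to convex bodies that is $\alpha$-H\"older on bounded sets.
\item[(b)] If $\mu$ is $\alpha$-H\"older on bounded sets, then $\int_{SO(n)}|\mu(gS^u)|\,dg=O(r^{n-1+2\alpha})$ as $r\to 0$, uniformly over $r$-flat simplices.
\end{enumerate}
\end{theorem}

The exponent $n-1$ is critical for $n\geq 3$. By \eqref{eq:explicit}, every angular valuation with bounded $f$, extendable or not, satisfies $\mu_f(S^u)=O(r^{n-1})$.

Finally, in the necessity part of Wannerer's theorem, the existence of an extension can be replaced by the existence of a single limit.

\begin{theorem}\label{thm:angular}
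Let $1\le k\le n-2$ and let $f\colon\Grass_k(\RR^n)\to\CC$ be any function. If $\mu_f$ has a limit at $L$, then $f$ is bounded and continuous almost everywhere, and it agrees with one quadratic function at all its points of continuity.
\end{theorem}

If $\mu_f$ extends continuously, then $f$ is continuous, and we recover that $f$ is quadratic. Our proof of this uses neither Alesker's irreducibility theorem nor highest weight vectors.

\subsection{Outline of the proof}

We write $[X]$ for the indicator function of a set $X$. The idea is to cut the difference of two nearby polytopes into small flat pieces and to place these pieces along the boundary of $L$. An ordinary cut would create normals in new directions. We therefore cut only with half-spaces whose outer normals are close to those already present.

\begin{definition}
Let $x\in\RR^n$, $u\in S^{n-1}$, and $0<r<1$. Put
$$Z_r(x,u)=\{y:|y-x|<r,\ |\ip{y-x}{u}|<r^2\}.$$
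A half-space is \emph{$r$-adapted} to $(x,u)$ if it has the form $\{y:\ip{y-x}{v}\le s\}$ with $|v|=1$, $|v-u|<r$, and $s>-r^2$. A polyhedron is $r$-adapted if it is the intersection of a finite, possibly empty, family of such half-spaces. An \emph{$(r,m)$-flake} at $(x,u)$ is a function
$$z=\sum_{l=1}^m\big([T_l]-[T_l']\big),$$
with $T_l,T_l'$ polyhedra $r$-adapted to $(x,u)$, that vanishes outside a compact subset of $Z_r(x,u)$. Given a valuation $\mu$, we denote by $c_{r,m}(x,u)\in[0,\infty]$ the supremum of $|\mu(z)|$ over these flakes.
\end{definition}

There is no bound on the number of facets of $T_l$ and $T_l'$. Theorem~\ref{thm:inequality} follows from the next two propositions, because the number of flakes produced by the first has the same order as the number that the second can accommodate.

\begin{proposition}\label{prop:decomposition}
For $R\ge1$ there are constants $C$ and $m$, depending only on $n$ and $R$, with the following property. For every convex body $K\subset RB$ and $0<\eps<1/C$ there are at most $C\eps^{1-n}$ pairs $(x_j,u_j)\in CB\times S^{n-1}$, repetitions allowed, such that for all polytopes $P,Q$ at distance less than $\eps^2$ from $K$,
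$$[P]-[Q]=\sum_j z_j,$$
where $z_j$ is a $(C\eps,m)$-flake at $(x_j,u_j)$.
\end{proposition}

Let $x_L(u)$ be the boundary point of $L$ with outer normal $u$.

\begin{proposition}\label{prop:insertion}
There is a constant $C=C(L)$ such that, if $0<r<1/C$ and the unit vectors $v_1,\dots,v_N$ have pairwise distances at least $Cr$, then
$$\sum_{i=1}^N c_{r,m}(x_L(v_i)+y,v_i)\le 4m\,\omega_\mu(L+y,Cr^2)$$
for every valuation $\mu$, every $m$, and every $y\in\RR^n$.
\end{proposition}

For Theorem~\ref{thm:simplex} we approximate a convex body by nonconvex polyhedral sets. Consecutive approximations differ by flakes of bounded complexity, and these split into boundedly many flat simplices.

Several ingredients are borrowed. The covering of a parallel body by $\eps^{1-n}$ patches of depth $\eps^2$ goes back to Dudley \cite{Dudley}. Cutting with normals in a narrow cone is an elementary analogue of the microlocal cut-off in \cite{KS}. The splitting into simplices combines the relations of Varchenko and Gelfand \cite{VG} with the cone flipping of Lawrence \cite{Lawrence} and Varchenko; see also \cite{ABR}. The summation over scales follows the pattern of the sewing lemma \cite{FdlP}. Testing angular valuations on flat pyramids is an idea from \cite{Wannerer}.

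\section{Preliminaries}

\subsection{Convex geometry}

Our reference is \cite{Schneider}. Convex bodies are nonempty compact convex sets, $h_K$ is the support function of $K$, and $p_K$ is the metric projection onto $K$. The invariant measures on $SO(n)$ and $S^{n-1}$ have mass one. Since $L$ is of class $C^2_+$, the map $x_L$ is Lipschitz, and $L=L_0+\rho B$ for some convex body $L_0$ and some $\rho>0$.

A valuation $\mu$ has a limit at $K$ if and only if $\omega_\mu(K,t)\to0$ as $t\to0$. It extends continuously if and only if this holds for every $K$, and the extension is then a valuation by Groemer's theorem \cite{Groemer}.

The functions $\omega_\mu(\cdot,t)$ and $c_{r,m}$ are lower semicontinuous, hence measurable, whatever $\mu$ may be. Indeed, for a fixed pair of polytopes or a fixed flake, the defining conditions are open in $K$ and in $(x,u)$, respectively.

\subsection{Indicator functions}

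Every valuation on polytopes defines an additive functional on the group generated by the indicator functions of polytopes \cite[Section 6.2]{Schneider}. We denote it again by $\mu$. This group contains all flakes, since a flake is unchanged when multiplied by the indicator function of a large cube.

On the group generated by the indicator functions of closed convex polyhedra there is an additive functional $\chi$ with $\chi([T])=1$ for $T\ne\emptyset$. There is also a commutative and associative bilinear product with $[T]*[T']=[T+T']$. For this product every polytope $A$ is invertible, and
\begin{equation}\label{eq:inverse}
[A]^{-1}=\sum_F(-1)^{\dim F}[-F],
\end{equation}
where $F$ runs over the nonempty faces of $A$, including $A$; see \cite{Barvinok,PK}. Checking on generators, one finds
\begin{equation}\label{eq:support}
(z*[-F])(y)=\chi(z\cdot[y+F]).
\end{equation}

If $\mu$ is translation-invariant and $P,A$ are polytopes, then $\mu(P+iA)$ is a polynomial of degree at most $n$ in the integer $i\ge0$ \cite[Theorem 6]{McMullen:Euler}. Hence
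\begin{equation}\label{eq:polynomial}
\mu(P)=\sum_{i=1}^{n+1}(-1)^{i+1}\binom{n+1}{i}\mu(P+iA).
\end{equation}

\subsection{Flakes and flat simplices}

An $(r,m)$-flake remains a flake if $r$ or $m$ is increased. Its negative is an $(r,m)$-flake, and so is its image under a rigid motion, at the image of $(x,u)$. A polyhedron that is $r$-adapted to $(x,u)$ contains $x-2r^2u$ in its interior. Its support function is finite at a unit vector $v$ only if $|v-u|<r$.

\begin{lemma}\label{lem:flat}
If $S$ is $r$-flat in direction $u$ and $x\in S$, then $[S^u]$ is a $(2r,2^n)$-flake at $(x,u)$. Moreover, \eqref{eq:explicit} holds.
\end{lemma}

\begin{proof}
Since $S$ is bounded, it has an upper and a lower facet. Let $p$ be a common point of the two. Their inequalities give $|\ip{y-p}{u}|\le r^2$ for $y\in S$. Hence $|\ip{y-x}{u}|\le2r^2$ and $|\ip{y-x}{v_i}|\le3r^2$ on $S$. Thus $S\subset Z_{2r}(x,u)$, and the half-space $H_i$ with outer normal $v_i$ whose boundary contains $F_i$ is $2r$-adapted. The first claim follows by expanding
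$$[S^u]=\prod_{i\notin\Lambda}[H_i]\prod_{i\in\Lambda}(1-[H_i]).$$

Next, $[S^u]=\sum_{J\subset\Lambda}(-1)^{|J|}[F_J]$, where $F_\emptyset=S$. The $k$-faces of $F_J$ are the $F_I$ with $I\supset J$ and $|I|=n-k$. The normal cone of $F_J$ at $F_I$ is the union of the cones $\pos\{\pm v_i:i\in I\}$ in which the sign is $+$ for $i\notin\Lambda$, is $-$ for $i\in\Lambda\setminus J$, and is arbitrary for $i\in J$. In the alternating sum over $J\subset I\cap\Lambda$, only the cone with all signs $+$ survives. This gives \eqref{eq:explicit}.
\end{proof}

\subsection{Continuous valuations}\label{sec:val}

Let $\Val$ be the Banach space of continuous translation-invariant valuations on convex bodies. We use two theorems of Alesker, and only for the necessity of (S). First, each irreducible representation of $SO(n)$ has finite multiplicity in $\Val$ \cite{Alesker:McMullen}. Second, linear combinations of mixed volumes are dense in $\Val$ \cite{Alesker:Irreducibility}. Such combinations are Lipschitz on bounded sets.

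\section{Proof of Proposition~\ref{prop:decomposition}}\label{sec:decomposition}

In this section the implied constants depend only on $n$ and $R$, the number $\eps$ is small in terms of $n$ and $R$, and $t=\eps^2$. We first treat the parallel body $M=K+B$. Put
$$\delta(y)=\dist(y,K),\qquad \Sigma_s=\{y:|\delta(y)-1|\le s\}.$$
If $x\in\partial M$ has outer unit normal $u$, then $x-u$ is a point of $K$ with outer normal $u$. Therefore, for all $y$,
\begin{equation}\label{eq:distance}
1+\ip{y-x}{u}\le\delta(y)\le|y-x+u|\le1+\ip{y-x}{u}+\tfrac12|y-x|^2 .
\end{equation}

Let $x_1,\dots,x_N$ be a maximal $\eps$-separated subset of $\partial M$, with outer unit normals $u_1,\dots,u_N$. The open balls of radius $\eps/2$ about these points are disjoint and lie in $\Sigma_{\eps/2}$, which has volume $O(\eps)$ by Steiner's formula. Hence $N=O(\eps^{1-n})$.

For each $a$ choose an orthonormal basis $e_1,\dots,e_{n-1}$ of $u_a^\perp$, put $e_0=0$, and define
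$$H^\pm_{a,i}=\{y:\ip{y-x_a}{u_a+\eps e_i}\le\pm7t\},\qquad W_a=\bigcap_{i=0}^{n-1}\big(H^+_{a,i}\setminus H^-_{a,i}\big).$$
We call these $2n$ half-spaces the \emph{walls} of the half-open parallelepiped $W_a$. For $y$ in the closure of $W_a$ we have $|\ip{y-x_a}{e_i}|\le14\eps$ and
\begin{equation}\label{eq:box}
|\ip{y-x_a}{u_a}|\le7t,\qquad |y-x_a|^2\le196nt .
\end{equation}
Put
$$\kappa=7+98n,\qquad Y=\bigcup_aW_a,\qquad X=M\cup Y,\qquad U_a=W_a\setminus\bigcup_{b<a}W_b .$$

\begin{lemma}\label{lem:cover}
\begin{enumerate}
\item $\Sigma_{2t}\subset Y\subset M+\kappa tB$.
\item If $v$ is a unit vector and $\ip{y}{v}\ge h_M(v)-8t$ for some $y\in W_a$, then $|v-u_a|=O(\eps)$.
\item Each $W_a$ meets $O(1)$ of the sets $W_b$, and the walls of these sets are $O(\eps)$-adapted to $(x_a,u_a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A point $y\in\Sigma_{2t}$ is within $2t$ of $\partial M$, hence within $2\eps$ of some $x_a$. By \eqref{eq:distance}, $|\ip{y-x_a}{u_a}|\le4t$. Thus $|\ip{y-x_a}{u_a+\eps e_i}|\le6t$ for all $i$, and $y\in W_a$. The second inclusion follows from \eqref{eq:distance} and \eqref{eq:box}.

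(2) Put $w=y-x_a+u_a$. Then $|w|^2\le1+2\kappa t$ by \eqref{eq:box}. Since $h_M(v)\ge\ip{x_a-u_a}{v}+1$, we also have $\ip{w}{v}\ge1-8t$. Hence $|w-v|^2=O(t)$, while $|w-u_a|=O(\eps)$.

(3) Let $y\in W_a\cap W_b$. Then $|x_a-x_b|=O(\eps)$, which leaves $O(1)$ choices of $b$. As $\ip{y}{u_b}\ge h_M(u_b)-7t$, part (2) gives $|u_b-u_a|=O(\eps)$. So the outer unit normal $v$ of a wall of $W_b$ satisfies $|v-u_a|=O(\eps)$. The boundary of that wall is within $14t$ of $y$, and $\ip{y-x_a}{v}=O(t)$ by \eqref{eq:box}. Therefore the wall is $O(\eps)$-adapted.
\end{proof}

The sets $U_a$ partition $Y$. If $P$ is any set whose symmetric difference with $M$ lies in $\Sigma_{2t}$, then $P\cup Y=X$, and so
\begin{equation}\label{eq:partition}
[X]-[P]=\sum_a[U_a\setminus P].
\end{equation}

\begin{lemma}\label{lem:parallel}
Let $P$ be a polytope with $d(P,M)\le2t$. Then \eqref{eq:partition} holds. The facet half-spaces of $P$ that do not contain $W_a$ are $O(\eps)$-adapted to $(x_a,u_a)$, and $[U_a\setminus P]$ is an $(O(\eps),O(1))$-flake at $(x_a,u_a)$.
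\end{lemma}

\begin{proof}
We have $K+(1-2t)B\subset P\subset K+(1+2t)B$, which gives the first claim. A facet half-space has the form $\{\ip{\cdot}{v}\le s\}$ with $|v|=1$ and
$$s\ge h_M(v)-2t\ge\ip{x_a}{v}-2t.$$
If it does not contain $W_a$, then $|v-u_a|=O(\eps)$ by Lemma~\ref{lem:cover}(2), so it is $O(\eps)$-adapted.

Let $T_a$ be the intersection of these half-spaces. Then $[U_a\setminus P]=[U_a](1-[T_a])$. Moreover $[U_a]=[W_a]\prod_b(1-[W_b])$, where $b<a$ runs over the $O(1)$ indices with $W_b\cap W_a\ne\emptyset$, and $[W_b]=\prod_i([H^+_{b,i}]-[H^-_{b,i}])$. Expanding, we write $[U_a]$ as a sum of $O(1)$ terms $\pm[T]$, where each $T$ is an $O(\eps)$-adapted polyhedron. Hence $[U_a\setminus P]$ is the sum of the terms $\pm([T]-[T\cap T_a])$. The support condition follows from \eqref{eq:box}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decomposition}]
Let $A$ be the convex hull of a maximal $\eps$-separated subset of $S^{n-1}$. Then $d(A,B)\le t/2$, so Lemma~\ref{lem:parallel} applies to $P+A$ and to $Q+A$. Subtracting the two identities gives
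$$([P]-[Q])*[A]=\sum_a z_a,\qquad\text{that is,}\qquad [P]-[Q]=\sum_az_a*[A]^{-1}.$$
Here $z_a$ is an $(r,m)$-flake at $(x_a,u_a)$, where $\eps\le r=O(\eps)$ and $m=O(1)$ do not depend on $P$ and $Q$.

Fix $a$, and write $z,x,u$ for $z_a,x_a,u_a$. Let $A'$ be the convex hull of the vertices of $A$ within distance $2r$ of $u$. It has $O(1)$ vertices and hence $O(1)$ faces. For a unit vector $v$, the value $h_A(v)$ is attained at a vertex nearest to $v$. Thus $h_A(v)=h_{A'}(v)$ whenever $|v-u|<r$. Comparing support functions, we get $T+A=T+A'$ for every $r$-adapted polyhedron $T$. Consequently $z*[A]=z*[A']$. Multiplying by both inverses and using \eqref{eq:inverse}, we obtain
$$z*[A]^{-1}=z*[A']^{-1}=\sum_{F\text{ face of }A'}(-1)^{\dim F}z*[-F].$$

It remains to check that $z*[-F]$ is a $(3r,m)$-flake at $(x-u,u)$. Let $T$ be $r$-adapted to $(x,u)$. Every outer unit facet normal $v$ of the $n$-dimensional polyhedron $T+(-F)$ satisfies $h_T(v)<\infty$, and hence $|v-u|<r$. Since $x-2r^2u\in T$ and $F\subset B$,
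$$h_{T+(-F)}(v)\ge\ip{x}{v}-2r^2-1>\ip{x-u}{v}-3r^2 .$$
So $T+(-F)$ is $3r$-adapted to $(x-u,u)$. Finally, every $q\in F$ satisfies $|q-u|\le2r$ and $|\ip{q-u}{u}|\le2r^2$. By \eqref{eq:support}, $z*[-F]$ vanishes outside a compact subset of $Z_{3r}(x-u,u)$.

The required list consists of the pairs $(x_a-u_a,u_a)$, each repeated once for every face of the corresponding $A'$.
\end{proof}

\section{Proof of Proposition~\ref{prop:insertion}}

In this section the implied constants depend only on $L$, and $r$ is small. Replacing $\mu$ by $\mu(\cdot+y)$, we may assume $y=0$. Recall that $L=L_0+\rho B$. For unit vectors $u,v$ we have
$$h_L(v)-\ip{x_L(u)}{v}\le\ip{x_L(v)-x_L(u)}{v-u}=O(|v-u|^2).$$
Also $x_L(u)-\rho u\in L_0$, and $|\rho u+w|^2\le\rho^2+(2\rho+1)r^2$ for $w\in Z_r(0,u)$. Hence there is $\beta=\beta(L)$ such that, for all $u$,
\begin{enumerate}
\item[(i)] $Z_r(x_L(u),u)\subset L+\beta r^2B$;
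\item[(ii)] every half-space that is $r$-adapted to $(x_L(u),u)$ and has outer unit normal $v$ contains $\{\ip{\cdot}{v}\le h_L(v)-\beta r^2\}$.
\end{enumerate}
Choose a polytope $D$ with $L+\beta r^2B\subset D\subset L+2\beta r^2B$.

Suppose that $p\in D$ lies outside a half-space as in (ii), and put $w=p-p_{L_0}(p)$. Then $|w|\le\rho+2\beta r^2$ and $\ip{w}{v}>\rho-\beta r^2$. It follows that $|w-\rho v|=O(r)$, and so $|w-\rho u|=O(r)$. Since $w$ depends only on $p$, we conclude the following for large $C$: if $T_i$ is $r$-adapted to $(x_L(v_i),v_i)$ for each $i$, then the sets $D\setminus T_i$ are pairwise disjoint.

Now let $z_i=\sum_{l=1}^m([T_{il}]-[T'_{il}])$ be an $(r,m)$-flake at $(x_L(v_i),v_i)$, and let $J\subset\{1,\dots,N\}$. Consider the polytopes
$$P_l=D\cap\bigcap_{i\in J}T_{il},\qquad P_l'=D\cap\bigcap_{i\in J}T'_{il}.$$
By (ii) they contain $L_0+(\rho-\beta r^2)B$, so they are within $2\beta r^2$ of $L$. By disjointness, $[P_l]=[D]-\sum_{i\in J}[D](1-[T_{il}])$, and likewise for $P'_l$. Using (i), we obtain
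$$\sum_{l=1}^m\big([P_l]-[P_l']\big)=\sum_{i\in J}[D]z_i=\sum_{i\in J}z_i .$$
Thus $|\sum_{i\in J}\mu(z_i)|\le m\,\omega_\mu(L,Cr^2)$ for every $J$, provided $C>2\beta$. Choosing $J$ according to the signs of the real and of the imaginary parts gives $\sum_i|\mu(z_i)|\le4m\,\omega_\mu(L,Cr^2)$. Taking the supremum over each $z_i$ finishes the proof. \qed

\section{Proof of Theorem~\ref{thm:inequality}}

Let $r$ be small, let $C_1$ be the constant of Proposition~\ref{prop:insertion}, and let $v_1,\dots,v_N$ be a maximal $C_1r$-separated subset of $S^{n-1}$. Then $N\ge cr^{1-n}$ with $c=c(n,L)>0$. Given $R'$, put $R''=R'+\max_{x\in L}|x|$. We apply Proposition~\ref{prop:insertion} to $gv_1,\dots,gv_N$ and integrate over $y\in R''B$ and $g\in SO(n)$. This yields
\begin{equation}\label{eq:average}
\int_{S^{n-1}}\int_{R'B}c_{r,m}(x,u)\,dx\,du\le\frac{4m}{c}\,r^{n-1}\int_{R''B}\omega_\mu(L+y,C_1r^2)\,dy .
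\end{equation}

Now let $C_2$, $m$, and $(x_j,u_j)$ be given by Proposition~\ref{prop:decomposition} for $\eps=\sqrt t$, and put $r=C_2\eps$ and $R'=C_2+1$. Moving the decomposition by a rigid motion, we get
$$\omega_\mu(gK+x,t)\le\sum_jc_{r,m}(gx_j+x,gu_j).$$
The integral of each summand over $x\in B$ and $g\in SO(n)$ is at most the left-hand side of \eqref{eq:average}. There are at most $C_2\eps^{1-n}=C_2^nr^{1-n}$ summands, and the theorem follows. \qed

\begin{proof}[Proof of Corollary~\ref{cor:general}]
A continuous extension is uniformly continuous on bounded sets, by the Blaschke selection theorem. So the conditions are necessary.

Assume that they hold. For $|y-y'|<t$ we have $\omega_\mu(L+y',t)\le\omega_\mu(L+y,2t)$. By compactness, $\omega_\mu(L+y,t)\to0$ as $t\to0$, uniformly for bounded $y$. Let $K$ be a convex body. Since $\omega_\mu$ is monotone in $t$, Theorem~\ref{thm:inequality} shows that $\mu$ has a limit at $gK+x$ for almost all $(g,x)\in SO(n)\times B$.

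Given $\eta>0$, we can therefore find a rigid motion $\sigma$ such that $\mu$ has a limit at $\sigma K$ and $|\mu(\sigma P)-\mu(P)|\le\eta$ for all polytopes $P\subset K+B$. Then $\omega_\mu(K,t)\le\omega_\mu(\sigma K,t)+2\eta$ for $t<1$. Letting $t\to0$ and then $\eta\to0$, we see that $\mu$ has a limit at $K$.
\end{proof}

\section{Proof of Theorem~\ref{thm:simplex}}

\begin{lemma}\label{lem:simplices}
For every $m$ there is $C=C(m,n)$ with the following property. Let $0<r<1/(2C)$, and let $U\subset Z_r(x,u)$ be a Boolean combination of at most $m$ closed half-spaces whose outer unit normals are within $r$ of $u$. Then $[U]$ is a sum of at most $C$ functions $\pm[S^u]$, where each $S$ is $Cr$-flat in direction $u$.
\end{lemma}

\begin{proof}
Implied constants depend on $m$ and $n$. We use coordinates $\eta=(\eta',\eta_n)\in u^\perp\times\RR$ defined by $y=x+r\eta'+r^2\eta_nu$. In these coordinates $U\subset2B$, and the half-spaces are $\{\ell_i\le s_i\}$ with
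$$\ell_i(\eta)=\eta_n+\ip{p_i}{\eta'},\qquad|p_i|\le2.$$
Let $\xi_i$ be their indicator functions, and put $\xi_I=\prod_{i\in I}\xi_i$. We may assume $U\ne\emptyset$. Then the $\ell_i$ span the dual space, since $U$ is bounded.

\emph{Step 1.} The function $[U]$ is a sum of $O(1)$ terms $\pm\xi_I$. Suppose that $\sum_{i\in J}a_i\ell_i=0$, where $J\neq\emptyset$ and all $a_i\ne0$. Then $\sum a_i=0$, so both signs occur. We may assume $\sum a_is_i\le0$. Then
$$\prod_{a_i>0}\xi_i\prod_{a_i<0}(1-\xi_i)=0,$$
because at a point where the product is $1$ we would have $0=\sum a_i\ell_i<\sum a_is_i$. This relation expresses $\xi_J$ through monomials of lower degree. Applying it repeatedly, we write $[U]$ as a sum of $O(1)$ terms $\pm\xi_I$ with $(\ell_i)_{i\in I}$ linearly independent.

\emph{Step 2.} There are at most $2^m$ lines that are common kernels of $n-1$ independent forms $\ell_i$. For a unit vector $e=(e',e_n)$, the set of $p$ with $|p|\le1$ and $|e_n+\ip{p}{e'}|<c$ has measure $O(c)$. Hence there are $c=c(m,n)>0$ and a form $\ell_0(\eta)=\eta_n+\ip{p_0}{\eta'}$ with $|p_0|\le1$ such that each of these lines contains a unit vector $e$ with $\ell_0(e)\le-c$. Let $\mathcal E$ be the set of these vectors.

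Call a function \emph{cylindrical} if it is a finite sum of functions each of which is invariant under translation by some $e\in\mathcal E$. We claim:
\begin{equation}\label{eq:cylinder}
\text{a cylindrical function that vanishes on a half-space $\{\ell_0>s\}$ is zero.}
\end{equation}
Indeed, it is annihilated by the product of the operators $\psi\mapsto\psi-\psi(\cdot-e)$, $e\in\mathcal E$. Each of these maps the space of functions vanishing on $\{\ell_0>s\}$ injectively into itself.

The terms $\xi_I$ from Step 1 with $|I|<n$ are cylindrical. Let $|I|=n$, let $q_I$ be the common point of the hyperplanes $\{\ell_i=s_i\}$, $i\in I$, and let $e_i\in\mathcal E$ be annihilated by all $\ell_j$ with $j\in I\setminus\{i\}$. In the product $\xi_I$, replace $\xi_i$ by $1-\xi_i$ whenever $\ell_i(e_i)>0$. The result is the indicator function of a half-open cone $\Gamma_I$ with closure $q_I+\pos\{e_i:i\in I\}$. It differs from $\pm\xi_I$ by a cylindrical function. By \eqref{eq:cylinder},
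\begin{equation}\label{eq:cones}
[U]=\sum\pm[\Gamma_I],
\end{equation}
with $O(1)$ terms.

\emph{Step 3.} Let $q\notin2B$, and let $\psi$ be the sum of the terms in \eqref{eq:cones} with $q_I=q$. Near $q$, the function $-\psi$ equals the sum of the other terms. In each of these, replace every factor whose hyperplane misses $q$ by its value at $q$. Each term has at least one such factor, so we obtain a cylindrical function. It agrees with $-\psi$ near $q$, and hence everywhere, since both are invariant under dilations about $q$. By \eqref{eq:cylinder}, $\psi=0$. We may thus assume that all apexes in \eqref{eq:cones} lie in $2B$.

On $2B$ we have $|\ell_0|<3$. Multiply \eqref{eq:cones} by the indicator function of $\{\ell_0>-3\}$. The left-hand side does not change, and each $\Gamma_I$ becomes a half-open simplex whose edges at $q_I$ have length at most $6/c$. It is defined by inequalities of the types $\ell_i\le s_i$ and $\ell_i>s_i$, where $s_0=-3$. So exactly its lower facets are removed. In the original coordinates it has diameter $O(r)$ and facet normals within $2r$ of $\pm u$.
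\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simplex}]
(a) Fix $R$ and consider the bodies $M=K+B$ with $K\subset(R+n)B$. Let $\eps_j=\kappa^{-j/2}$. For large $j$, let $X_j(M)$ be a set $X$ constructed as in Section~\ref{sec:decomposition} for $M$ and $\eps=\eps_j$. By Lemma~\ref{lem:parallel}, $\mu(X_j(M))$ is defined. We claim that
\begin{equation}\label{eq:step}
|\mu(X_j(M))-\mu(X_{j+1}(M'))|=O(\eps_j^{2\alpha})\qquad\text{if }d(M,M')\le\eps_j^2,
\end{equation}
with a constant depending only on $n$, $R$, and $\mu$.

We use the notation of Section~\ref{sec:decomposition} for $(M,\eps_j)$, and primes for $(M',\eps_{j+1})$. By Lemma~\ref{lem:cover}(1), $M'\subset X'\subset M'+tB$. Hence \eqref{eq:partition} applies and gives
$$[X]-[X']=\sum_a[U_a\setminus X'].$$
Fix $a$. Only $O(1)$ of the sets $W'_b$ meet $W_a$, since their centres are $\eps_{j+1}$-separated and within $O(\eps_j)$ of $x_a$. For $y\in W_a\cap W'_b$ we have
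$$\ip{y}{u_b'}\ge h_{M'}(u'_b)-7t'\ge h_M(u_b')-8t,$$
so $|u'_b-u_a|=O(\eps_j)$ by Lemma~\ref{lem:cover}(2).

Consider the Boolean algebra generated by the walls of those $W_b$ and $W_b'$ that meet $W_a$. It contains $U_a$, and its atoms are convex. An atom inside $U_a$ either lies in some $W'_b$ or is disjoint from $Y'$. In the second case it misses $\partial M'$, so by connectedness it lies in $M'$ or is disjoint from $X'$. Hence $U_a\setminus X'$ belongs to this algebra. Lemma~\ref{lem:simplices} and the hypothesis now give $\mu(U_a\setminus X')=O(\eps_j^{n-1+2\alpha})$. Summing over the $O(\eps_j^{1-n})$ indices $a$ proves \eqref{eq:step}.

Taking $M'=M$ in \eqref{eq:step}, we see that $\Phi(M)=\lim_j\mu(X_j(M))$ exists and that $|\Phi(M)-\mu(X_j(M))|=O(\eps_j^{2\alpha})$. For distinct nearby $M,M'$, choose $j$ with $\eps_{j+1}^2<d(M,M')\le\eps_j^2$. Then \eqref{eq:step} gives
\begin{equation}\label{eq:holder}
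|\Phi(M)-\Phi(M')|=O(d(M,M')^\alpha).
\end{equation}

Now fix a polytope $P\subset RB$ and $i\in\{1,\dots,n+1\}$, and put $M=P+iB$. Let $A_j$ be the convex hull of a maximal $(\eps_j/n)$-separated subset of $S^{n-1}$. Then $d(P+iA_j,M)\le\eps_j^2$, and by Lemma~\ref{lem:parallel}
$$[X_j(M)]-[P+iA_j]=\sum_a[U_a\setminus(P+iA_j)].$$
The only facets of $P+iA_j$ that affect the $a$th term have normals within $O(\eps_j)$ of $u_a$. Their vertices are of the form $p+iq$, where $p$ is a vertex of $P$ and $q$ is one of the $O(1)$ vertices of $A_j$ within $O(\eps_j)$ of $u_a$. So the number of these facets has a bound that depends on $P$, but not on $j$ or $a$. By Lemma~\ref{lem:simplices},
$$|\mu(X_j(M))-\mu(P+iA_j)|\le C_P\,\eps_j^{2\alpha}$$
for large $j$. Thus $\mu(P+iA_j)\to\Phi(P+iB)$, and \eqref{eq:polynomial} yields
$$\mu(P)=\sum_{i=1}^{n+1}(-1)^{i+1}\binom{n+1}{i}\Phi(P+iB).$$
The right-hand side is defined for all convex bodies in $RB$. It is $\alpha$-H\"older at small distances by \eqref{eq:holder}, and hence on this whole compact set. Since $R$ was arbitrary, (a) follows.

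(b) By translation invariance, $c_{r,m}(x,u)$ does not depend on $x$. By Lemma~\ref{lem:flat} and \eqref{eq:average},
$$\int_{SO(n)}|\mu(gS^u)|\,dg\le\int_{S^{n-1}}c_{2r,2^n}(0,v)\,dv=O\big(r^{n-1}\omega_\mu(L,4C_1r^2)\big)=O(r^{n-1+2\alpha}).$$
This proves (b).
\end{proof}

\section{Proof of Theorem~\ref{thm:angular}}

\begin{lemma}\label{lem:pyramid}
Let $f$ be continuous on $\Grass_1(\RR^3)$, and suppose that $\mu_f$ has a limit at the unit ball. Then $G(a)=|a|^2f(\RR a)$, with $G(0)=0$, satisfies the parallelogram law.
\end{lemma}

\begin{proof}
Put $\Delta(a,b)=2G(a)+2G(b)-G(a+b)-G(a-b)$. By continuity it suffices to show that $\Delta(a,b)=0$ for linearly independent $a,b$. Let $u$ be a unit vector orthogonal to both, and let
$$T=\{\xi a+\eta b+\tau u:\tau\le\eps^2-\eps|\xi|-\eps|\eta|\},\qquad z_\eps=[T]-[T\cap\{\tau\le0\}].$$
Then $z_\eps$ is a $(C'\eps,1)$-flake at $(0,u)$, with $C'=C'(a,b)$. It is the indicator function of the pyramid with vertices $\pm\eps a$, $\pm\eps b$, $\eps^2u$, minus that of its base.

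Put $w=|a\wedge b|$. We compute lengths and angles up to factors $1+o(1)$ as $\eps\to0$. The two edges from the apex to $\pm\eps a$ have length $\eps|a|$, and the normals of the adjacent facets make the angle $2\eps|a|/w$. The same holds with $b$ in place of $a$. For each choice of sign, the two base edges parallel to $a\pm b$ have length $\eps|a\pm b|$, and the adjacent upper facets are inclined to the base by $\theta=\eps|a\pm b|/w$. The external angle at such an edge is $\frac12-\frac{\theta}{2\pi}$ in the pyramid and $\frac12$ in the base. Adding up and using the uniform continuity of $f$, we get
$$\mu_f(gz_\eps)=\frac{\eps^2}{\pi w}\,\Delta(ga,gb)+o(\eps^2),$$
uniformly in $g\in SO(3)$.

Suppose that $\Delta(a,b)\ne0$. Then there is $c>0$ such that $c_{C'\eps,1}(x,v)\ge c\,\eps^2$ for all small $\eps$, all $x$, and all $v$ in a fixed neighbourhood of $u$. Proposition~\ref{prop:insertion} can be applied to a set of points of this neighbourhood whose cardinality has order $\eps^{-2}$. It shows that $\omega_{\mu_f}(B,t)$ does not tend to $0$, a contradiction.
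\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:angular}]
Assume first that $f$ is continuous and that $\mu_f$ extends continuously. Let $W$ be a subspace of dimension $k-1$ and $Q$ a unit cube in $W$. As $k\le n-2$, any two vectors of $W^\perp$ lie in a three-dimensional subspace $E\subset W^\perp$. Volumes and external angles are multiplicative under orthogonal products. Hence, for polytopes $P\subset E$, the function $s\mapsto\mu_f(P+sQ)$ is a polynomial of degree at most $k-1$, and its coefficient of $s^{k-1}$ is $\mu_{f_W}(P)$, where $f_W(\ell)=f(\ell+W)$. This coefficient is a fixed linear combination of the values at $s=1,\dots,k$. So $\mu_{f_W}$ extends continuously to the convex bodies in $E$.

By Lemma~\ref{lem:pyramid}, the continuous function $a\mapsto|a|^2f(\RR a+W)$ satisfies the parallelogram law on $W^\perp$, and is therefore a quadratic form. It follows that
$$(w_1,\dots,w_k)\mapsto|w_1\wedge\dots\wedge w_k|^2\,f(\operatorname{span}\{w_1,\dots,w_k\}),$$
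set equal to $0$ on dependent tuples, is a quadratic form in each argument. It is thus a homogeneous polynomial of degree $2k$, and it is invariant under the action of $SL(k)$ on $k$-tuples. By the first fundamental theorem of invariant theory \cite{Weyl}, it is a polynomial in the Pl\"ucker coordinates, which can be taken homogeneous of degree two. So $f$ is quadratic.

Now let $f$ be arbitrary, and assume that $\mu_f$ has a limit at $L$. By \eqref{eq:invariant} with $K=\{0\}$, the valuation $\mu_f$ is bounded on the polytopes in a small ball. Evaluating on small $k$-cubes shows that $f$ is bounded. If $K$ is a unit cube in $E_0\in\Grass_k(\RR^n)$, then $\mu_f(gK)=f(gE_0)$, and by \eqref{eq:invariant} $\mu_f$ has a limit at almost every $gK$. Hence $f$ is continuous almost everywhere, and in particular measurable.

For $\phi\in C(SO(n))$, the function $f_\phi(E)=\int\phi(g)f(gE)\,dg$ is continuous, and $\mu_{f_\phi}(P)=\int\phi(g)\mu_f(gP)\,dg$. For every convex body $K$, \eqref{eq:invariant} gives
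$$\omega_{\mu_{f_\phi}}(K,t)\le\|\phi\|_\infty\int_{SO(n)}\omega_{\mu_f}(gK,t)\,dg\longrightarrow0\qquad(t\to0).$$
So $\mu_{f_\phi}$ extends continuously, and $f_\phi$ is quadratic by the first part. Along an approximate identity, $f_\phi\to f$ in $L^1$. The quadratic functions form a finite-dimensional space, so $f$ agrees with one of them almost everywhere, and hence at every point of continuity.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

By Corollary~\ref{cor:general}, $\mu$ extends continuously if and only if (R) and (L) hold. It remains to treat (S). Under (R), the function $g\mapsto\mu(gP)$ is continuous for every polytope $P$. For a polynomial $\phi$ we may therefore define the translation-invariant valuation
$$\Pi_\phi\mu(P)=\int_{SO(n)}\phi(g)\,\mu(gP)\,dg .$$
Condition (S) says that $\Pi_\phi\mu(S^u)=O(r^{n+1})$.

Suppose that $\mu$ extends continuously, so that we may regard it as an element of $\Val$. A polynomial $\phi$ is a matrix coefficient of a finite-dimensional representation of $SO(n)$. Hence the bounded operator $\Pi_\phi$ maps $\Val$ into a finite sum of isotypic components, and by Section~\ref{sec:val} it has finite rank. Its image is therefore equal to the image of any dense subspace. So $\Pi_\phi\mu=\Pi_\phi\nu$ for some linear combination $\nu$ of mixed volumes. Theorem~\ref{thm:simplex}(b), applied to $\nu$ with $\alpha=1$, gives (S).

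Conversely, assume (R) and (S). By Theorem~\ref{thm:simplex}(a), every $\Pi_\phi\mu$ is uniformly continuous on the polytopes in a given ball $RB$. Put
$$\eta(g)=\sup_{P\subset RB}|\mu(gP)-\mu(P)|.$$
Then $\eta(gh)\le\eta(g)+\eta(h)$, and $\eta(g)\to0$ as $g\to1$. Since $SO(n)$ is connected, $\eta$ is finite and continuous. Let $\phi_j(g)=c_j(n+\operatorname{tr}g)^j$, normalized to have integral one. These nonnegative polynomials concentrate at the identity, so
$$\sup_{P\subset RB}|\Pi_{\phi_j}\mu(P)-\mu(P)|\le\int_{SO(n)}\phi_j(g)\eta(g)\,dg\longrightarrow0 .$$
Thus $\mu$ is uniformly continuous on the polytopes in $RB$ for every $R$, and it extends continuously to convex bodies. \qed

\end{document}
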